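\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{condD}{Condition D}
\newtheorem*{condDp}{Condition D$^+$}
\newtheorem*{condTA}{Condition TA}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ann}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1: #2.}\enspace}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\supp}{supp}

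\title[Limit Laws for Recurrence under the Divergence Condition]
{Limit Laws for Poincar\'e Recurrence under the Divergence Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the returns of an orbit to shrinking balls around its starting
point, in systems that mix rapidly of all orders. Rodriguez Sponheimer
obtained a Gaussian mixture for this count when the radii are prescribed,
and a Gaussian law when the measures are prescribed. We prove both laws
for every shrinking sequence of balls whose measures have a divergent
sum. We assume no monotonicity, no decay rate, no short returns estimate
and no limit theorem for hitting, and the first law holds for every
absolutely continuous measure. We also prove a law of the iterated
logarithm, which gives the exact error term in the strong
Borel--Cantelli lemma for recurrence. The Gaussian law and the iterated
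logarithm law use a thin annuli condition. For Frostman measures, we show
that it is automatic in dimensions one and two, and that in every higher
dimension even the weak law of large numbers can fail without it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $T$ preserve a Borel probability measure $\mu$ on a compact
Riemannian manifold $X$ of dimension $d_0$. Given radii $\chi_k(x)\to0$,
quantitative recurrence compares the two sums
\begin{equation}\label{eq:sums}
  S_n(x)=\sum_{k=1}^n\one_{B(x,\chi_k(x))}(T^kx),
  \qquad
  \Phi_n(x)=\sum_{k=1}^n\mu\bigl(B(x,\chi_k(x))\bigr).
\end{equation}
One usually prescribes either the radii, $\chi_k=r_k$, or the measures.
In the second case $\chi_k=\hat r_k$, where $B(x,\hat r_k(x))$ has a
given measure $M_k$.

The fluctuations of $S_n-\Phi_n$ were first described by Rodriguez
Sponheimer \cite[Theorems 3.1 and 3.2]{RS}. For prescribed radii and a
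measure with density $h$, the limit is an average of Gaussian laws. This
is the \emph{averaged limit theorem} (ALT). For prescribed measures, the
central limit theorem (CLT) holds. Besides multiple decorrelation, these
theorems assume that
\begin{enumerate}[label=(\alph*)]
\item the sequence $r_k^{d_0}$, or $M_k$, is decreasing and lies between
  $k^{-c}$ and $(\log k)^{-c'}$, up to constants, for suitable $c<1<c'$;
\item the hitting sums with a typical fixed centre satisfy the CLT;
\item the hitting and recurrence variances are asymptotically
  proportional, which is deduced from a short returns condition;
\item for the ALT, $h$ is in $L^2$ and bounded away from zero; for the
  CLT, $\mu$ has the Frostman and thin annuli properties.
\end{enumerate}
For independent events with probabilities tending to zero, the CLT needs
only the divergence of the sum of the probabilities. We show that the
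same condition suffices for recurrence. Our results are as follows.
\begin{enumerate}[label=\Roman*.]
\item \textbf{Averaged limit theorem.} The ALT holds for every density
  $h$ and every sequence $r_k\to0$ with $\sum r_k^{d_0}=\infty$. The only
  other hypothesis is a mixing condition weaker than that of \cite{RS}.
\item \textbf{Central limit theorem.} The CLT holds for every sequence
  $M_k\to0$ with $\sum M_k=\infty$. Hypotheses (a)--(c) are removed, and
  (d) is needed only at almost every centre.
\item \textbf{Law of the iterated logarithm (LIL).} Under the mixing and
  annuli conditions of \cite{RS}, and for both kinds of radii,
  \[
    \limsup_{n\to\infty}
    \frac{\pm(S_n-\Phi_n)}{\sqrt{2\Phi_n\log\log\Phi_n}}=1
    \quad\text{a.e.\ on }\{\Phi_\infty=\infty\}.
  \]
\item \textbf{Thin annuli.} For Frostman measures, the annuli condition
  can be omitted from II and III if and only if $d_0\le2$.
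\end{enumerate}
The divergence condition is necessary: $S_n(x)$ is eventually constant
for almost every $x$ with $\Phi_\infty(x)<\infty$.

\subsection{Recurrence laws}
Strong Borel--Cantelli lemmas for recurrence assert that
$S_n/\Phi_n\to1$ almost everywhere. They were proved in various settings
by Persson \cite{Per}, Rodriguez Sponheimer \cite{RS0} and He \cite{He}.
Error terms of the form $\Phi_n^{1/2}(\log\Phi_n)^{3/2+\eps}$ were
obtained by Levesley, Li, Simmons and Velani \cite{LLSV} for piecewise
linear maps, by Huang, Li and Velani \cite{HLV} for self-conformal
systems, and by Persson and Rodriguez Sponheimer \cite{PRS} under a short
returns assumption; see the survey \cite{Survey}. Result III identifies
the true order of the error and its constant. When the expected number of
returns stays bounded, Holland and Todd \cite{HT} obtain an averaged
Poisson law.

\subsection{The central limit theorem}
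For targets with a fixed centre, the CLT goes back to Haydn, Nicol,
Vaienti and Zhang \cite{HNVZ}. We estimate such hitting sums by the
method of cumulants, which Bj\"orklund and Gorodnik \cite{BG} developed
for multiply mixing systems. See also Auer and Liu \cite{AL} for related
limit laws for trimmed sums. To control short returns we use the maximal
function idea of Collet \cite{Col}. Dolgopyat, Fayad and Liu \cite{DFL}
showed that typical points of smooth exponentially mixing systems are
slowly recurrent. Lemma~\ref{lem:short} is a statement of this kind for
measurable maps and possibly singular measures.

The main difficulty is to pass from a fixed centre to the centre $x$.
Following Conze and Le Borgne \cite{CL}, the proof in \cite{RS} localises
$x$ at a scale polynomial in $n$ and discards the first $O(\log n)$
terms. If the series diverges slowly, those terms can carry almost all of
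the variance. We use Wick products instead. The integral of a Wick
product against a function of $x$ is a joint cumulant that includes time
zero, so it is small as soon as \emph{one} of the times is large. Each
term can then be localised at its own scale, and the errors are summable.

\subsection{Applications and examples}

\begin{example}[Gibbs measures]\label{ex:gibbs}
Let $\mu$ be the Gibbs measure of any H\"older potential, either for an
expanding circle map or for a non-trivial mixing basic set of an Axiom~A
surface diffeomorphism. The mixing condition of \cite{RS} holds (see
\cite[\S2.3.2]{RS}). The measure is Frostman, since a ball of radius $r$
lies in a Bowen ball of length comparable to $\log(1/r)$, and Bowen balls
have exponentially small measure \cite{Bow}. Hence II and III hold with
no further assumption. This includes all Gibbs measures of the cat map
and of the doubling map, cases left open in \cite[\S1.5]{RS}.
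\end{example}

\begin{example}[Smooth systems]
Results I and II hold for every volume-preserving diffeomorphism that is
exponentially mixing of all orders. Many partially hyperbolic examples
are listed in \cite[Appendix A]{DFL}.
\end{example}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains the assumptions and
Section~\ref{sec:results} the results. Sections~\ref{sec:wick} and
\ref{sec:cum} give the tools. The distributional laws are proved in
Section~\ref{sec:clt} and the LIL in Section~\ref{sec:lil}.
Section~\ref{sec:verify} treats the mixing and annuli conditions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting and notation}
The manifold $X$ is smooth, compact and without boundary, with distance
$d$ and volume $m$. The map $T$ is only assumed to be Borel, so interval
maps are included by placing the interval in a longer circle. Balls are
open, and
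\[
  \ann(y,r,\eps)=\{z:|d(y,z)-r|\le\eps\}.
\]
For a function on $X$ or $X\times X$, the norm $\|f\|$ is the supremum
norm plus the Lipschitz constant. We write $\mu(f)=\int f\dd\mu$, and
$\zeta$ denotes a standard Gaussian variable.

A \emph{sequence of radii} is a sequence of $1$-Lipschitz functions
$\chi_k\colon X\to[0,\infty)$ with $\chi_k\to0$ $\mu$-a.e. We put
$B_k(y)=B(y,\chi_k(y))$ and $\mu_k(y)=\mu(B_k(y))$, and define $S_n$ and
$\Phi_n$ by \eqref{eq:sums}. Constants $r_k\to0$ are one example. If
$M_k\in[0,1]$ and $M_k\to0$, then
\[
  \hat r_k(x)=\inf\{r\ge0:\mu(B(x,r))\ge M_k\}
\]
is another. These functions tend to zero uniformly on $\supp\mu$. The
ball $B(x,\hat r_k(x))$ has measure at most $M_k$, with equality when the
corresponding sphere is null.

The joint cumulant of bounded real variables $\xi_1,\dots,\xi_p$ is
\begin{equation}\label{eq:cum}
\begin{split}
  \kappa(\xi_1,\dots,\xi_p)
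  &=\partial_{t_1}\cdots\partial_{t_p}\big|_{t=0}
    \log\mu\bigl(e^{\sum t_i\xi_i}\bigr)\\
  &=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!
    \prod_{J\in\mathcal P}\mu\Bigl(\prod_{i\in J}\xi_i\Bigr),
\end{split}
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,p\}$. The
moduli of the coefficients sum to at most $p^p$. The cumulant is
multilinear, and it vanishes if the variables split into two independent
groups. We write $\kappa_p(\xi)=\kappa(\xi,\dots,\xi)$. The \emph{span}
of a tuple of times is $\max k_i-\min k_i$.

\subsection{Main assumptions}

\begin{condD}[Rapid mixing of all orders]
For all integers $p\ge2$ and $A\ge1$ there is $D(p,A)$ such that, for all
real Lipschitz functions $\varphi_i$ and all times $k_i\ge0$ with span
$l$,
\[
  |\kappa(\varphi_1\circ T^{k_1},\dots,\varphi_p\circ T^{k_p})|
  \le D(p,A)(1+l)^{-A}\prod_i\|\varphi_i\|.
\]
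\end{condD}

\begin{condDp}
Condition D holds with $\log D(p,A)\le C(p+A)^C$ for some $C$.
\end{condDp}

\begin{condTA}[Thin annuli at typical centres]
There are $\alpha,\rho\in(0,1]$ such that
\[
  a(y):=\sup_{0\le r\le\rho,\ \eps>0}
  \eps^{-\alpha}\mu(\ann(y,r,\eps))<\infty
  \quad\text{for $\mu$-a.e.\ }y.
\]
\end{condTA}

\subsection{Discussion of the assumptions}
The mixing hypothesis of \cite{RS} is Condition D.3 there, which is due
to P\`ene \cite{Pene}. It provides $r\ge1$, $\tau>0$ and a polynomial $P$
with non-negative coefficients such that
\begin{equation}\label{eq:pene}
  \Bigl|\cov\Bigl(\prod_i\varphi_i\circ T^{k_i},
  \prod_j\psi_j\circ T^{N+l_j}\Bigr)\Bigr|
  \le P(\max l_j)\,e^{-\tau(N-r\max k_i)}
\end{equation}
for all finite families with $\|\varphi_i\|,\|\psi_j\|\le1$ and
$k_i,l_j,N\ge0$. The more common notion, \emph{exponential mixing of all
orders}, asks that for each $p$, and for $\|\varphi_i\|\le1$,
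\[
  \Bigl|\mu\Bigl(\prod_{i=1}^p\varphi_i\circ T^{k_i}\Bigr)
  -\prod_{i=1}^p\mu(\varphi_i)\Bigr|
  \le C(p)\,e^{-\tau_p\min_{i\ne j}|k_i-k_j|}.
\]
Our framework covers both.

\begin{proposition}\label{prop:mixing}
The estimate \eqref{eq:pene} implies Condition \textup{D$^+$}. If $T$ is
Lipschitz and exponentially mixing of all orders, then Condition
\textup{D} holds.
\end{proposition}

We call $\mu$ \emph{Frostman} if $\mu(B(x,r))\le Cr^s$ for some $s>0$ and
all $x,r$. This is Condition M.1 of \cite{RS}. Condition M.2 there asks
that $\mu(B(x,r+\eps)\setminus B(x,r))\le C\eps^{\alpha_0}$ for all $x$
and $\eps\le r\le\rho_0$. Together they give Condition TA with $a$
bounded. So does a density in $L^q(m)$ with $q>1$, by H\"older's
inequality.

\section{Limit laws for Poincar\'e recurrence}\label{sec:results}

\subsection{The ALT and the CLT}
Let $\varpi$ be the volume of the Euclidean unit ball of dimension $d_0$.

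\begin{theorem}[ALT for recurrence]\label{thm:alt}
Assume Condition \textup{D} and $d\mu=h\dd m$. Let $\chi_k=r_k\to0$, and
suppose that $b_n=\varpi\sum_{k\le n}r_k^{d_0}\to\infty$. Then
\[
  \lim_{n\to\infty}\int\exp\Bigl(it\,\frac{S_n-\Phi_n}{\sqrt{b_n}}\Bigr)
  \dd\mu=\int e^{-ht^2/2}\dd\mu\qquad(t\in\R),
\]
and $(S_n-\Phi_n)/\sqrt{\Phi_n}\to N(0,1)$ in distribution. If
$h\in L^q(m)$ for some $q>2$, then $\var(S_n-\Phi_n)\sim\mu(h)b_n$.
\end{theorem}

\begin{theorem}[CLT for recurrence]\label{thm:clt}
Assume Conditions \textup{D} and \textup{TA}. Let $\chi_k=\hat r_k$,
where $M_k\to0$ and $b_n=\sum_{k\le n}M_k\to\infty$. Then
\[
  \frac{S_n-b_n}{\sqrt{b_n}}\to N(0,1)\quad\text{in distribution}.
\]
If $a$ is bounded, then $\var(S_n)\sim b_n$.
\end{theorem}

These results contain \cite[Theorems 3.1 and 3.2]{RS}; see
Remark~\ref{rem:hitting} for the normalisation when $q=2$. Both limit
laws follow from one theorem on stable convergence.

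\begin{theorem}\label{thm:stable}
Assume Condition \textup{D}, and let $(\chi_k)$ be a sequence of radii.
Suppose that either
\begin{enumerate}[label=\textup{(\Alph*)}]
\item Condition \textup{TA} holds, or
\item $\mu\ll m$ and each $\chi_k=r_k$ is constant.
\end{enumerate}
Then $S_\infty<\infty$ a.e.\ on $\{\Phi_\infty<\infty\}$. Moreover, if
$b_n\to\infty$ and $\Phi_n/b_n\to v<\infty$ a.e., then for all
$f\in L^1(\mu)$ and $t\in\R$,
\begin{equation}\label{eq:stable}
  \lim_{n\to\infty}\int f\exp\Bigl(it\,\frac{S_n-\Phi_n}{\sqrt{b_n}}
  \Bigr)\dd\mu=\int fe^{-vt^2/2}\dd\mu.
\end{equation}
\end{theorem}

\subsection{The law of the iterated logarithm}
The next result needs no deterministic normalisation. In particular, it
applies to prescribed radii and singular measures.

\begin{theorem}[LIL for recurrence]\label{thm:lil}
Assume Conditions \textup{D$^+$} and \textup{TA}, and let $(\chi_k)$ be
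any sequence of radii. For a.e.\ $x$ with $\Phi_\infty(x)=\infty$, and
for either sign,
\[
  \limsup_{n\to\infty}
  \frac{\pm(S_n(x)-\Phi_n(x))}{\sqrt{2\Phi_n(x)\log\log\Phi_n(x)}}=1.
\]
\end{theorem}

\subsection{The role of thin annuli}

\begin{theorem}\label{thm:annuli}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d_0\le2$, then every Frostman measure satisfies Condition
\textup{TA}.
\item For every $d_0\ge3$ there are a system on a flat $d_0$-torus,
satisfying \eqref{eq:pene} and with $\mu$ Frostman, and a non-increasing
sequence $M_k\asymp k^{-1/2}$ with the following properties. One has
$\mu(B(x,\hat r_k(x)))=M_k$ on $\supp\mu$, but $S_n/b_n$ does not tend to
$1$ in measure, where $b_n=\sum_{k\le n}M_k$. No rescaling of $S_n-b_n$
converges to $N(0,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The map in (ii) is H\"older conjugate to a full shift on $\supp\mu$, but
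it is not smooth. We do not know whether Condition TA holds for all Gibbs
measures of Axiom~A diffeomorphisms in every dimension.
\end{remark}

\section{Wick products and Lipschitz approximations}\label{sec:wick}

In Sections~\ref{sec:wick}--\ref{sec:lil} we assume Condition D and one
of (A) and (B). We write $C_p$ for a constant that depends on $p$ and on
fixed data, and that may change from line to line. Each such constant is
built from factorials and values $D(p',A)$, with $p'$ and $A$
polynomially bounded in $p$, by a bounded number of sums, products and
powers of polynomial size. Therefore
\begin{equation}\label{eq:tame}
  \log C_p\le Cp^C\quad\text{under Condition D$^+$}.
\end{equation}
This is used only in Section~\ref{sec:lil}.

\subsection{From a fixed centre to the starting point}
The Wick product of bounded variables is (see \cite{GS,LM})
\[
  \wick{\xi_1\cdots\xi_p}
  =\partial_{t_1}\cdots\partial_{t_p}\big|_{t=0}\,
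  \frac{e^{\sum t_i\xi_i}}{\mu(e^{\sum t_i\xi_i})}.
\]
It is multilinear. Expanding the derivative shows that its modulus is at
most $(2p)^p\prod\|\xi_i\|_\infty$. Differentiating first with respect to
$t_0$ in the definition of $\kappa(\xi_0,\dots,\xi_p)$ gives the
classical identity
\begin{equation}\label{eq:wickid}
  \mu\bigl(\xi_0\,\wick{\xi_1\cdots\xi_p}\bigr)
  =\kappa(\xi_0,\xi_1,\dots,\xi_p).
\end{equation}

\begin{lemma}\label{lem:wick}
Let $p,A\ge1$, let $f$ be Lipschitz on $X$, and let $f_1,\dots,f_p$ be
Lipschitz on $X\times X$. For $k_1,\dots,k_p\ge1$, put $k=\max k_i$ and
\[
  W(y,\cdot)=\wick{f_1(y,T^{k_1}\cdot)\cdots f_p(y,T^{k_p}\cdot)}.
\]
Then
\[
  \Bigl|\int f(x)W(x,x)\dd\mu(x)\Bigr|
  \le C\bigl((2p)^{p+1}+D(p+1,(d_0+2)A)\bigr)
  k^{-A}\|f\|\prod_i\|f_i\|.
\]
\end{lemma}

\begin{proof}
Normalise all norms to be $1$ and let $\eta=k^{-A}$. A maximal
$\eta$-separated set $\{y_j\}$ has $O(\eta^{-d_0})$ points. It gives a
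partition of unity $\{\phi_j\}$ with $\|\phi_j\|\le C/\eta$ and
$\phi_j=0$ outside $B(y_j,2\eta)$. By multilinearity,
$|W(x,z)-W(y,z)|\le p(2p)^pd(x,y)$. Up to an error of $(2p)^{p+1}\eta$,
the integral therefore equals
\[
  \sum_j\mu\bigl(f\phi_jW(y_j,\cdot)\bigr)
  =\sum_j\kappa\bigl(f\phi_j,f_1(y_j,T^{k_1}\cdot),\dots,
  f_p(y_j,T^{k_p}\cdot)\bigr),
\]
by \eqref{eq:wickid}. The times $0,k_1,\dots,k_p$ have span $k$. Apply
Condition D with exponent $(d_0+2)A$.
\end{proof}

The case $p=1$, $f=1$ reads
\begin{equation}\label{eq:diag}
  \Bigl|\int F(x,T^kx)\dd\mu(x)-\iint F\dd\mu\dd\mu\Bigr|
  \le C_Ak^{-A}\|F\|.
\end{equation}

Define the Hermite polynomials by $e^{ts-ct^2/2}=\sum_qH_q(s;c)t^q/q!$.
For $c,c'\ge0$, the generating function gives
\begin{align}
  s^p&=\sum_{q=0}^p\binom pq H_q(s;c)\,\E(\sqrt c\,\zeta)^{p-q},
  \label{eq:herm1}\\
  H_q(s;c)&=\E H_q(s+\sqrt{c'}\,\zeta;c+c').\label{eq:herm2}
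\end{align}

\begin{lemma}\label{lem:hermite}
Fix $\gamma>0$. Let $p$ be even and $0<\lambda\le1$. Let $(f_k)$ be a
finite family of functions on $X\times X$ with
$\|f_k\|\le C\lambda k^\gamma$ and $\mu(f_k(y,\cdot))=0$ for all $y$. Put
\[
  Y(x)=\sum_{k\ge1}f_k(x,T^kx),\qquad
  c_j(y)=\kappa_j\Bigl(\sum_{k\ge1}f_k(y,T^k\cdot)\Bigr).
\]
Suppose that $c_2\le C$, and $|c_j|\le C_p\lambda$ for $3\le j\le p$,
everywhere on $X$. Then $\mu(Y^p)\le C_p$ and, for Lipschitz $f$,
\[
  |\mu(fH_q(Y;c_2))|\le C_p\lambda\|f\|\qquad(1\le q\le p).
\]
\end{lemma}

\begin{proof}
Define polynomials $P_q(s;y)$ by the formal identity
\[
  \exp\Bigl(ts-\sum_{j\ge2}c_j(y)\frac{t^j}{j!}\Bigr)
  =\sum_qP_q(s;y)\frac{t^q}{q!}.
\]
The $q$-th Wick power of $\xi=\sum_kf_k(y,T^k\cdot)$ is $P_q(\xi;y)$.
Expand it by multilinearity and apply Lemma~\ref{lem:wick} with
$A=\lceil(\gamma+1)q\rceil+1$. At most $qk^{q-1}$ tuples have maximum
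$k$, so
\begin{equation}\label{eq:appell}
  \Bigl|\int f(x)P_q(Y(x);x)\dd\mu(x)\Bigr|\le C_p\lambda^q\|f\|.
\end{equation}
The polynomial $P_p$ is monic of even degree, with coefficients bounded
by $C_p$. Hence $P_p(s;y)\ge s^p/2-C_p$, and \eqref{eq:appell} with $f=1$
bounds $\mu(Y^p)$. The coefficients of $P_q(s;y)-H_q(s;c_2(y))$ are
bounded by $C_p\lambda$, which gives the second claim.
\end{proof}

\subsection{Approximating the targets}
In case (B), put $\alpha=1/2$. In both cases take $\rho\le1$ small
compared with the injectivity radius. Replace $\chi_k$ by
$\min\{\chi_k,\rho\}$. At almost every point this changes only finitely
many terms of \eqref{eq:sums}. Let
\[
  a_k(y)=1+\sup_{\eps>0}\eps^{-\alpha}\mu(\ann(y,\chi_k(y),\eps)).
\]
Then
\begin{equation}\label{eq:ak}
  \sup_ka_k\le1+a\ \text{ in case (A)},\qquad
  \sup_k\int a_k\dd m<\infty\ \text{ in case (B)}.
\end{equation}
For the second claim, Fubini's theorem gives
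\[
  \int\mu(\ann(y,r_k,\eps))\dd m(y)=\int m(\ann(z,r_k,\eps))\dd\mu(z)
  \le C\eps,
\]
and we sum over dyadic $\eps\le1$.

Put $\eps_k=k^{-4/\alpha}$, $\gamma=4/\alpha+2$, and
\[
  g_k(y,z)=\min\bigl\{1,(\chi_k(y)-d(y,z))_+/\eps_k\bigr\},\qquad
  \bar g_k(y)=\mu(g_k(y,\cdot)).
\]
The function $g_k$ is $2/\eps_k$-Lipschitz in each variable. Moreover,
$0\le g_k(y,\cdot)\le\one_{B_k(y)}$, and the upper bound is an equality
outside a set of measure at most $a_k(y)k^{-4}$.

\begin{lemma}\label{lem:smooth}
The non-negative series
\[
  \sum_k\bigl(\one_{B_k(x)}(T^kx)-g_k(x,T^kx)\bigr)
  \quad\text{and}\quad\sum_k\bigl(\mu_k(x)-\bar g_k(x)\bigr)
\]
converge a.e. In case \textup{(A)} with $a$ bounded, their sums are in
$L^2(\mu)$.
\end{lemma}

\begin{proof}
Let $E_k=\{a_k\le K_k\}$, where $K_k=k^2$. By \eqref{eq:ak} and the
Borel--Cantelli lemma, a.e.\ point lies in $E_k$ for all large $k$. This
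settles the second series. Let $\vartheta(u)=\min\{1,(2-u)_+\}$ and
\[
  F(y,z)=\vartheta\bigl(d(y,E_k)/\eps_k\bigr)\,
  \vartheta\bigl(|d(y,z)-\chi_k(y)|/\eps_k\bigr).
\]
If $F(y,\cdot)\not\equiv0$, then it vanishes outside
$\ann(y',\chi_k(y'),6\eps_k)$ for some $y'\in E_k$. Thus
$\iint F\le6K_kk^{-4}$. By \eqref{eq:diag}, the set of $x\in E_k$ at
which the $k$-th term of the first series is non-zero has measure at most
$CK_kk^{-4}$. This is summable. If $a$ is bounded, take $K_k$ constant.
The $k$-th terms then have $L^2$ norm $O(k^{-2})$.
\end{proof}

\subsection{Restricting the centre}
Our estimates for hitting sums will be uniform only on a compact set $G$
of centres. To use them in Lemma~\ref{lem:hermite}, we introduce the
weights
\begin{equation}\label{eq:w}
  w_k(x)=(1-k^\gamma d(x,G))_+.
\end{equation}
They equal $1$ on $G$. If $x_G$ is a point of $G$ nearest to $x$, then
\begin{equation}\label{eq:move}
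  \sum_kw_k(x)\|g_k(x,\cdot)-g_k(x_G,\cdot)\|_\infty
  \le2\sum_kk^{-2}\le4.
\end{equation}
We combine this with an elementary fact. Let $p$ be even and
$\lambda\le1$, and let $\xi,\xi'$ be centred with
$|\kappa_j(\xi)|\le C_p$ for $j\le p$. Then
\begin{equation}\label{eq:perturb}
  \|\xi-\xi'\|_\infty\le C\lambda\quad\Longrightarrow\quad
  |\kappa_j(\xi)-\kappa_j(\xi')|\le C_p\lambda\quad(j\le p).
\end{equation}
Indeed, $\mu(\xi^p)\le C_p$, so the moments of order at most $p$ differ
by at most $C_p\lambda$, and \eqref{eq:cum} applies.

\section{Short returns and cumulant estimates}\label{sec:cum}

We first record two bounds for the measure of balls. The sets
\[
  X_K=\{y\in\supp\mu:\mu(B(y,r))\le Kr^\alpha\text{ for all }r>0\}
\]
exhaust $X$ up to a $\mu$-null set. This follows from Condition TA in
case (A), and from the Hardy--Littlewood maximal theorem in case (B). In
the other direction,
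\begin{equation}\label{eq:Lambda}
  \Lambda(y):=\sup_{0<r\le1}\frac{r^{d_0+1}}{\mu(B(y,r))}
  \quad\text{belongs to }L^1(\mu).
\end{equation}
To see this, partition $X$ into $O(r^{-d_0})$ sets of diameter less than
$r$. This gives $\int\mu(B(y,r))^{-1}\dd\mu(y)\le Cr^{-d_0}$, and we sum
over dyadic $r$.

\subsection{Short returns}
We use the Besicovitch covering theorem on $X$ through its standard
consequences \cite[2.8.9, 2.8.14, 2.9.8]{Fed}. For $F\in L^1(\mu)$, the
$\mu$-averages of $F$ over $B(y,r)$ tend to $F(y)$ a.e.\ as $r\to0$. The
associated maximal operator, over $r\le\rho$, is of weak type $(1,1)$ and
is bounded on $L^s(\mu)$ for $s>1$.

Let $p\ge2$ and $\beta\ge2p$. We take $\beta=2p$ unless stated otherwise.
For $y\in\supp\mu$, $0<r\le\rho$ and $B=B(y,r)$, define
\[
  U_p(y,r)=\sum_{1\le l\le r^{-\alpha/\beta}}l^{p-1}
  \frac{\mu(B\cap T^{-l}B)}{\mu(B)},\qquad
  U_p^*(y)=\sup_{r\le\rho}U_p(y,r),
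\]
and put $U_p(y,0)=0$.

\begin{lemma}\label{lem:short}
For a.e.\ $y$, we have $U_p(y,r)\to0$ as $r\to0$. For fixed $K$,
\[
  \mu\{y\in X_K:U_p^*(y)>t\}\le C_p/t.
\]
If $s>1$ and $\beta>ps$, then $\one_{X_K}U_p^*\in L^s(\mu)$.
\end{lemma}

\begin{proof}
Put $s_l=l^{-\beta/\alpha}$ and
\[
  E_l=\{x:d(x,X_K)\le s_l,\ d(x,T^lx)\le2s_l\}.
\]
The function $\vartheta(d(y,X_K)/s_l)\,\vartheta(d(y,z)/2s_l)$ has norm
$O(1/s_l)$ and double integral at most $K(6s_l)^\alpha$. Hence
\eqref{eq:diag} gives $\mu(E_l)\le C_pl^{-\beta}$. Let
\[
  F_\eta(x)=\sum_{l\ge1}l^{p-1}\one_{E_l}(x)
  \one_{\{d(x,T^lx)<2\eta\}}.
\]
Then $\mu(F_\rho)\le C_p$, and $F_\rho\in L^s(\mu)$ if $\beta>ps$.

Let $y\in X_K$, $r\le\eta\le\rho$ and $l\le r^{-\alpha/\beta}$. Then
$r\le s_l$, so every $x\in B\cap T^{-l}B$ lies in $E_l$ and satisfies
$d(x,T^lx)<2\eta$. Therefore
\[
  U_p(y,r)\le\frac1{\mu(B)}\int_BF_\eta\dd\mu.
\]
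The maximal inequalities give the claims about $U_p^*$.

Almost every $y\in X_K$ lies in only finitely many $E_l$. Such a point is
not periodic, so $F_\eta(y)=0$ for small $\eta$. The differentiation
theorem, applied along a sequence $\eta\to0$, gives $U_p(y,r)\to0$.
\end{proof}

\subsection{Cumulants of hitting sums}
Fix a centre $y$ and write $\xi_k=g_k(y,T^k\cdot)$. The diagonal terms
satisfy
\begin{equation}\label{eq:diagonal}
  |\kappa_p(\xi_k)|\le p^p\mu_k,\qquad
  |\var(\xi_k)-\mu_k|\le\mu_k^2+a_kk^{-4}.
\end{equation}
Here and below, $\mu_k$, $a_k$ and $\chi_k$ are evaluated at $y$. For a
finite set $I$, let $R_p(y,I)$ be the sum of
$|\kappa(\xi_{k_1},\dots,\xi_{k_p})|$ over the non-constant tuples in
$I^p$. Put $\bar a_k=\sum_{j\ge1}a_j(1+|j-k|)^{-2}$.

\begin{proposition}\label{prop:cum}
A tuple with span $l\ge1$ satisfies
\begin{equation}\label{eq:long}
  |\kappa(\xi_{k_1},\dots,\xi_{k_p})|\le C_{p+A}\,l^{-A}\sum_ia_{k_i}
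  \qquad(A\ge1).
\end{equation}
For $y\in X_K$,
\begin{equation}\label{eq:R}
  R_p(y,I)\le C_p\sum_{k\in I}\Bigl(
  \mu_k\bigl(U_p(y,\chi_k)+K\chi_k^{\alpha/2}\bigr)
  +\chi_k^{d_0+2}\bar a_k\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
In the definition of each $g_{k_i}$, replace $\eps_{k_i}$ by
$\max\{\eps_{k_i},l^{-A/\alpha}\}$. This changes $\xi_{k_i}$ by at most
$a_{k_i}l^{-A}$ in $L^1$. By \eqref{eq:cum}, it changes the cumulant by
at most $p^pl^{-A}\sum_ia_{k_i}$. The new observables have norm at most
$2l^{A/\alpha}$. Condition D with exponent $\lceil A+pA/\alpha\rceil$ now
gives \eqref{eq:long}.

To prove \eqref{eq:R}, assign each tuple to an entry $k$ for which the
radius $r=\chi_k$ is largest. This choice takes the place of
monotonicity. We may assume $r>0$, since otherwise the cumulant vanishes.
At most $p3^pl^{p-1}$ tuples of span $l$ are assigned to $k$, and all
their balls lie in $B=B(y,r)$.

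In \eqref{eq:cum}, the partition with one block contributes at most
$\mu(B\cap T^{-l}B)$, as one sees by keeping only the first and last
times. Every other product of moments is at most $\mu_k^2$. The spans
$l\le r^{-\alpha/\beta}$ thus contribute at most
\[
  C_p\bigl(\mu_kU_p(y,r)+\mu_k^2r^{-\alpha p/\beta}\bigr)
  \le C_p\mu_k\bigl(U_p(y,r)+Kr^{\alpha/2}\bigr).
\]
For larger spans, $l^{-\beta(d_0+2)/\alpha}\le r^{d_0+2}$. By
\eqref{eq:long} with $A=\lceil\beta(d_0+2)/\alpha\rceil+p+2$, they
contribute at most
\[
  C_pr^{d_0+2}\sum_{l\ge1}l^{-3}\sum_{|j-k|\le l}a_j
  \le C_pr^{d_0+2}\bar a_k.\qedhere
\]
\end{proof}

Write $R_{p,n}(y)=R_p(y,\{1,\dots,n\})$ and
$V_n(y)=\var(\sum_{k\le n}\xi_k)$.

\begin{corollary}\label{cor:cum}
If $b_n\to\infty$ and $\Phi_n/b_n\to v<\infty$ a.e., then
$R_{p,n}/b_n\to0$ for every $p\ge2$, and $V_n/b_n\to v$, both in
$\mu$-measure.
\end{corollary}

\begin{proof}
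By Lemma~\ref{lem:short}, the coefficient of $\mu_k$ in \eqref{eq:R}
tends to zero a.e. In case (A), the last term is at most
$C(1+a)\Lambda\chi_k\mu_k$, which is also $o(1)\mu_k$. In case (B),
Lebesgue differentiation shows that $\sum_{k\le n}r_k^{d_0}=O(b_n)$. By
\eqref{eq:ak}, the $m$-integral of $\sum_{k\le n}r_k^{d_0+2}\bar a_k$ is
then $o(b_n)$, and $\mu\ll m$. This proves the first claim. The second
follows from \eqref{eq:diagonal}, because $\mu_k\to0$ and
$\sum a_kk^{-4}<\infty$ a.e.
\end{proof}

\begin{remark}\label{rem:hitting}
For a.e.\ $y$, replacing $\xi_k$ by $\one_{B_k(y)}\circ T^k$ changes the
hitting sums by at most $\sum_ka_k^{1/2}k^{-2}<\infty$ in $L^2$. Hence
their variances $s_n^2(y)$ also satisfy $s_n^2/b_n\to v$ in measure. In
the setting of Theorem~\ref{thm:alt} with $h\in L^2(m)$, hypothesis (iv)
of \cite[Theorem 3.1]{RS} therefore forces
$\var(S_n-\Phi_n)\sim\mu(h)b_n$. So that theorem is recovered for $q=2$
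as well.
\end{remark}

\section{Proof of distributional laws for recurrence}\label{sec:clt}

\subsection{Proof of Theorem~\ref{thm:stable}}
\step{1}{the convergent case}
For $t\ge0$, define
\begin{equation}\label{eq:clock}
\begin{gathered}
  \Psi_k=\sum_{j\le k}\bar g_j,\qquad
  u_k^t=\min\{1,(t-\Psi_k)_+\},\\
  N_t(x)=\sum_ku_k^t(x)g_k(x,T^kx).
\end{gathered}
\end{equation}
We have $\|u_k^t\|\le Ck^\gamma$ uniformly in $t$, and
$\sum_ku_k^t\bar g_k\le t$. By \eqref{eq:diag}, $\mu(N_t)\le t+C$. On
$\{\Psi_\infty\le t-1\}$ all the weights equal $1$, so
$\sum_kg_k(x,T^kx)$ is finite a.e.\ on this set. Let $t\to\infty$ and
apply Lemma~\ref{lem:smooth}.

\step{2}{good centres}
Fix $Q$ such that $X'=\{v\le Q\}$ has positive measure. By linearity and
approximation in $L^1$, it suffices to prove \eqref{eq:stable} for
bounded $f\ge0$ vanishing outside such a set $X'$. By
Corollary~\ref{cor:cum} and a diagonal argument, there are $p_n\to\infty$
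and compact sets $G_n\subset X'$ with $\mu(X'\setminus G_n)\to0$, on
which
\[
  \Phi_n\le(Q+1)b_n,\qquad R_{p,n}\le b_n\quad(2\le p\le p_n).
\]
Define $w_k$ by \eqref{eq:w} with $G=G_n$. Put $\lambda=b_n^{-1/2}$ and
\[
  f_k(y,z)=\lambda w_k(y)\bigl(g_k(y,z)-\bar g_k(y)\bigr)\qquad(k\le n).
\]
Let $Y_n$ and $c_{j,n}$ be the corresponding functions in
Lemma~\ref{lem:hermite}.

For any $x\in X$, the variable
\[
  \lambda\sum_{k\le n}w_k(x)\bigl(g_k(x_G,T^k\cdot)-\bar g_k(x_G)\bigr)
\]
has $j$-th cumulant at most $C_j\lambda^{j-2}$ in modulus, for
$2\le j\le p_n$. This follows from \eqref{eq:diagonal} and the choice of
$G_n$. By \eqref{eq:move} and \eqref{eq:perturb}, the hypotheses of
Lemma~\ref{lem:hermite} hold for each fixed even $p$ and all large $n$.

\step{3}{convergence of moments}
By that lemma, each moment of $Y_n$ is bounded as $n\to\infty$. For
$q\ge1$, the sequence $H_q(Y_n;c_{2,n})$ is bounded in $L^2$, and its
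integral against any Lipschitz function tends to zero. It therefore tends
weakly to zero in $L^2$.

On $G_n$ we have $c_{2,n}=V_n/b_n$. Thus $c_{2,n}\to v$ boundedly and in
measure on $X'$. It follows that $\mu(f'H_q(Y_n;v))\to0$ for every
bounded $f'$ vanishing outside $X'$. Now \eqref{eq:herm1} gives
\[
  \mu(fY_n^p)\to\mu(fv^{p/2})\,\E\zeta^p\qquad(p\ge1).
\]
A mixture of centred Gaussian laws with variances at most $Q$ is
determined by its moments. Hence $\mu(fe^{itY_n})\to\mu(fe^{-vt^2/2})$.
Finally, $Y_n-(S_n-\Phi_n)/\sqrt{b_n}\to0$ in measure on $X'$, by
Lemma~\ref{lem:smooth}. \qed

\subsection{Proof of Theorems~\ref{thm:alt} and \ref{thm:clt}}
In Theorem~\ref{thm:alt}, Lebesgue differentiation gives
$\Phi_n/b_n\to h$ a.e., so \eqref{eq:stable} holds with $v=h$. Taking
$f=e^{ish}$ shows that the pair $((S_n-\Phi_n)/\sqrt{b_n},h)$ converges
in law to $(\sqrt h\,\zeta,h)$, with $\zeta$ independent of $h$. Since
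$h>0$ $\mu$-a.e., the self-normalised statement follows.

In Theorem~\ref{thm:clt}, Condition TA implies that small spheres around
a.e.\ point are null. Thus $\Phi_n(x)-b_n$ is eventually constant for
a.e.\ $x$, and \eqref{eq:stable} holds with $v=1$.

It remains to prove the variance asymptotics. In both statements we are
in case (A) with $a$ bounded. The radii tend to zero uniformly on
$\supp\mu$, so truncating them at $\rho$ changes the sums by a bounded
amount. Let $Z_n(x)=\sum_{k\le n}(g_k(x,T^kx)-\bar g_k(x))$. Summing
Lemma~\ref{lem:wick} over all tuples, for $p=1$ and $p=2$, gives
\[
  \mu(Z_n)=O(1),\qquad\mu(Z_n^2)=\mu(V_n)+O(1).
\]
By Lemma~\ref{lem:smooth} and Corollary~\ref{cor:cum}, it suffices to
dominate $V_n/b_n$ by an integrable function. From \eqref{eq:R},
\[
  V_n\le C\Phi_n(1+U_2^*)+C\sum_{k\le n}\chi_k^{d_0+2}.
\]
Some $X_K$ has full measure, so by choosing $\beta$ large we can ensure
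that $U_2^*\in L^s(\mu)$ for any given $s<\infty$.

For prescribed measures, $\Phi_n\le b_n$ and
$\chi_k^{d_0+2}\le\Lambda\mu_k$. Thus $V_n/b_n\le C(1+U_2^*+\Lambda)$.
For prescribed radii, $V_n/b_n\le Ch^*(1+U_2^*)+C$, where $h^*$ is the
Hardy--Littlewood maximal function of $h$. Since $h,h^*\in L^q(m)$, we
have $h^*\in L^{q-1}(\mu)$. As $q-1>1$, H\"older's inequality completes
the proof. \qed

\section{Proof of the law of the iterated logarithm}\label{sec:lil}

We use $\Psi_k(x)$ as a clock. In this time scale, we compare the moments
of increments with Gaussian moments. The comparison is precise enough for
the classical blocking proof of the LIL.

\begin{proof}[Proof of Theorem~\ref{thm:lil}]
By Lemma~\ref{lem:short} and the Borel--Cantelli lemma,
$\sup_pU_p^*/(p^2C_p)<\infty$ a.e.\ on $X_K$. By Egorov's theorem, it
therefore suffices to work on a compact set
$G\subset X_K\cap\{\Phi_\infty=\infty\}$ with the following properties.
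On $G$, the functions $a$ and $\Lambda$ are bounded, $U_p^*\le C_p$ for
all $p$, and both $\chi_k$ and $U_2(\cdot,\chi_k)$ tend to zero
uniformly. All constants satisfy \eqref{eq:tame}.

\step{1}{uniform estimates}
Let $y\in G$, let $I$ be finite, and let $|u_k|\le1$. By
\eqref{eq:Lambda}, \eqref{eq:diagonal} and \eqref{eq:R},
\begin{align}
  \Bigl|\kappa_p\Bigl(\sum_Iu_k\xi_k\Bigr)\Bigr|
  &\le C_p\sum_I\mu_k,\label{eq:G1}\\
  \Bigl|\var\Bigl(\sum_Iu_k\xi_k\Bigr)-\sum_Iu_k^2\mu_k\Bigr|
  &\le C+\sum_I\eta_k\mu_k,\label{eq:G2}
\end{align}
where $\eta_k\to0$ does not depend on $y$. Also, \eqref{eq:long} with
$A=p+2$ gives, for every $k_0$,
\begin{equation}\label{eq:G3}
  \sum_{\min k_i\le k_0<\max k_i}
  |\kappa(\xi_{k_1},\dots,\xi_{k_p})|\le C_p.
\end{equation}

With the weights \eqref{eq:w} and \eqref{eq:clock}, define
\[
  \Xi_t(x,z)=\sum_ku_k^t(x)w_k(x)\bigl(g_k(x,T^kz)-\bar g_k(x)\bigr),
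  \qquad Z_t(x)=\Xi_t(x,x).
\]
For each $t$, only finitely many terms are not identically zero. Indeed,
$\Psi_\infty=\infty$ on $G$, so the decreasing compact sets
$\{d(\cdot,G)\le k^{-\gamma},\ \Psi_k\le t\}$ have empty intersection. On
$G$ we have $t-2\le\sum_ku_k^t\bar g_k\le t$. Hence
\begin{equation}\label{eq:mono}
  Z_t=N_t-t+O(1)\text{ on }G,\qquad
  \text{and $N_t$ is non-decreasing in $t$}.
\end{equation}

\step{2}{moments of increments}
Let $0\le s<t$ and $x\in X$. The coefficient $(u_k^t-u_k^s)(x)w_k(x)$
lies in $[0,1]$. It vanishes outside the interval of integers
\[
  I=\{k:s-1<\Psi_k(x)<t,\ w_k(x)>0\}.
\]
By \eqref{eq:move}, $\sum_I\mu_k(x_G)\le t-s+C$. If $x\in G$, the
coefficient equals $1$ whenever $s\le\Psi_k(x)\le t-1$.

Let $c_{s,t}(x)$ be the variance of $(\Xi_t-\Xi_s)(x,\cdot)/\sqrt{t-s}$.
Move the centre to $x_G$, keeping the coefficients fixed. By
\eqref{eq:move}, \eqref{eq:perturb} and \eqref{eq:G2},
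\[
  c_{s,t}\le1+o(1)\text{ on }X,\qquad c_{s,t}=1+o(1)\text{ on }G,
\]
uniformly as $t-s\to\infty$. Fix a small $\delta>0$ and put
$\sigma^2=1+\delta$. For $t-s$ large, let
\[
  Y_{s,t}=\frac{Z_t-Z_s}{\sqrt{t-s}},\qquad
  \widetilde Y_{s,t}=Y_{s,t}+\sqrt{\sigma^2-c_{s,t}}\;\zeta_{s,t}.
\]
Here the $\zeta_{s,t}$ are standard Gaussian variables on an extension of
$(X,\mu)$, independent of each other and of $x$.

We claim the following. If $s'\ge t+1$, both $t-s$ and $t'-s'$ are at
least $\Delta$, $\Delta$ is large, and $e_1^2+e_2^2=1$, then
\begin{equation}\label{eq:moments}
  \bigl|\E(e_1\widetilde Y_{s,t}+e_2\widetilde Y_{s',t'})^p
  -\E(\sigma\zeta)^p\bigr|\le C_p\Delta^{-1/2}\qquad(p\ge1).
\end{equation}
The variable $Y=e_1Y_{s,t}+e_2Y_{s',t'}$ has the form considered in
Lemma~\ref{lem:hermite}, with $\lambda=\Delta^{-1/2}$. At the centre
$x_G$, each increment contributes at most $C_j\lambda$ to the cumulant of
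order $j\ge3$, by \eqref{eq:G1}. The two intervals of indices are
disjoint, so by \eqref{eq:G3} the mixed terms contribute at most
$C_j\lambda^j$ for $j\ge2$. By \eqref{eq:move} and \eqref{eq:perturb}, we
obtain on all of $X$
\[
  |c_j|\le C_j\lambda\quad(j\ge3),\qquad c_2=\bar c+O(\lambda),\qquad
  \bar c:=e_1^2c_{s,t}+e_2^2c_{s',t'}.
\]
Lemma~\ref{lem:hermite} gives $|\mu(H_q(Y;\bar c))|\le C_q\lambda$ for
$q\ge1$. Given $x$, the added Gaussian term has variance
$\sigma^2-\bar c$. The claim now follows from \eqref{eq:herm2} and
\eqref{eq:herm1}.

\step{3}{the upper bound}
For even $p$ we have $1\le\E\zeta^p\le\sqrt2(p/e)^{p/2}$. By
\eqref{eq:moments}, \eqref{eq:tame} and Jensen's inequality,
\begin{equation}\label{eq:subg}
  \mu(Y_{s,t}^p)\le3\sigma^p(p/e)^{p/2}
\end{equation}
whenever $t-s$ is large and $p\le(\log\log(t-s))^2$ is even.

Fix $\theta>1$, and put $t_j=\theta^j$ and $p=2\lceil\log j\rceil$. Then
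$p\sim2\log\log t_j$. By Markov's inequality,
\[
  \mu\bigl\{|Z_{t_j}|>\sqrt{(1+2\delta)pt_j}\bigr\}
  \le3\Bigl(\frac{1+\delta}{e(1+2\delta)}\Bigr)^{p/2},
\]
which is summable in $j$.

Bisect $[t_j,t_{j+1}]$ repeatedly until the pieces have length between
$t_j^{1/4}$ and $2t_j^{1/4}$. At a grid point $t$, the difference
$Z_t-Z_{t_j}$ is a sum of at most one increment from each level. By
\eqref{eq:subg}, its maximal modulus over the grid has $L^p$ norm at most
\[
  \sum_{i\ge0}2^{i/p}\cdot2\sqrt{p\,2^{-i}(\theta-1)t_j}
  \le C\sqrt{(\theta-1)pt_j},
\]
where $C$ is absolute. The maximum exceeds $e$ times this bound with
probability at most $e^{-p}\le j^{-2}$. On $G$, points between grid
points add only $O(t_j^{1/4})$, by \eqref{eq:mono}. Apply the
Borel--Cantelli lemma, and let $\theta\to1$ and $\delta\to0$. This gives
\begin{equation}\label{eq:upper}
  \limsup_{t\to\infty}\frac{|Z_t|}{\sqrt{2t\log\log t}}\le1
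  \quad\text{a.e.\ on }G.
\end{equation}

\step{4}{the lower bound}
Now let $\theta\ge2$ and $W_j=\widetilde Y_{t_j,t_{j+1}}$. Let $J$ be
large, and let $j\ne j'$ be even integers in $[J,2J]$. By
\eqref{eq:tame}, there is $c>0$ such that the constants in
\eqref{eq:moments} are at most $e^{\sqrt J}$ up to order
$p=2\lceil J^c\rceil$. Expand the characteristic function to order $p-1$,
bound the remainder by the $p$-th moment, and use
$\E\zeta^p/p!\le(e/p)^{p/2}$. For $\tau\in\R^2$ with $|\tau|\le p^{1/4}$,
this gives
\[
  \bigl|\E e^{i(\tau_1W_j+\tau_2W_{j'})}-e^{-\sigma^2|\tau|^2/2}\bigr|
  \le e^{|\tau|+\sqrt J}\,2^{-J/2}
  +2\Bigl(\frac{e\sigma^2}{\sqrt p}\Bigr)^{p/2}.
\]
The right-hand side decays faster than any power of $J$.

Fix a non-zero smooth function $\psi\colon\R\to[0,1]$ supported in
$[0,1]$, and put $\psi_j=\psi(W_j-\sqrt{2\log J})$. The Fourier transform
of $\psi$ decays faster than any power, and translation does not change
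its modulus. Fourier inversion therefore yields
\[
  \E\psi_j=q_J+O(J^{-2}),\qquad\E\psi_j\psi_{j'}=q_J^2+O(J^{-2}),
\]
where $q_J=\E\psi(\sigma\zeta-\sqrt{2\log J})=J^{-1/\sigma^2+o(1)}$. The
sum of $\psi_j$ over even $j\in[J,2J]$ thus has mean asymptotic to
$Jq_J/2\to\infty$ and variance $O(Jq_J)$. By Chebyshev's inequality, it
is positive with probability tending to $1$. Hence
$\limsup_jW_j/\sqrt{2\log j}\ge1$ almost surely.

For large $j$ we have $\sigma^2-c_{t_j,t_{j+1}}\le2\delta$ on $G$, and
almost surely $|\zeta_{t_j,t_{j+1}}|\le2\sqrt{\log j}$. Remove the
Gaussian term, and use \eqref{eq:upper} for $Z_{t_j}$. Then, a.e.\ on
$G$,
\[
  \limsup_{t\to\infty}\frac{Z_t}{\sqrt{2t\log\log t}}
  \ge(1-2\sqrt\delta)\sqrt{1-1/\theta}-\theta^{-1/2}.
\]
Let $\delta\to0$ and $\theta\to\infty$. The same argument applies to
$-Z_t$.

\medskip\noindent\textit{Conclusion.}\enspace
By \eqref{eq:mono}, $N_t-t$ satisfies the LIL a.e.\ on $G$, with both
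signs. From \eqref{eq:clock},
\[
  N_{\Psi_n(x)}(x)\le\sum_{k\le n}g_k(x,T^kx)\le N_{\Psi_n(x)+1}(x).
\]
Since $N_t$ is monotone and $\Psi_n$ increases to infinity in steps of at
most $1$, the LIL passes to $\sum_{k\le n}g_k(x,T^kx)-\Psi_n(x)$.
Lemma~\ref{lem:smooth} completes the proof.
\end{proof}

\section{Verification and sharpness of the assumptions}\label{sec:verify}

\subsection{Proof of Proposition~\ref{prop:mixing}}
We may assume that $\|\varphi_i\|\le1$ and $0=k_1\le\dots\le k_p=l$, with
$l\ge1$. Suppose that the indices are divided into at least two groups,
and that every moment in \eqref{eq:cum} factorises over the groups up to
an error $\eps$. Comparison with independent copies of the groups then
shows that $|\kappa|\le p^{p+1}\eps$.

Assume \eqref{eq:pene}. Let $j<p$ be the largest index with
$k_{j+1}\ge2rk_j$; it exists because $k_1=0$. By maximality,
$k_{j+1}\ge l(2r)^{-p}$. Divide the indices after $j$, and use
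\eqref{eq:pene} with $N=k_{j+1}$. We may take
\[
  \eps=P(l)\exp\bigl(-\tfrac12\tau(2r)^{-p}l\bigr).
\]
With $A'=A+\deg P$, this gives Condition D with
$D(p,A)\le Cp^{p+1}(CA'(2r)^p)^{A'}$. So Condition D$^+$ holds.

For the second claim we use the clustering argument of \cite{BG}. Let
$L\ge1$ be a Lipschitz constant for $T$, and let $\eta<1/p$. One of the
intervals $[l\eta^{i+1},l\eta^i)$, $1\le i\le p$, contains none of the
gaps $k_{j+1}-k_j$. Cut at all gaps of length at least $l\eta^i$; there
is at least one. Each group has span at most $pl\eta^{i+1}$. Regard the
product over a group as a single observable. Then we may take
$\eps=C'L^{p^2l\eta^{i+1}}e^{-\tau'l\eta^i}$, where $C',\tau'>0$ depend
only on $p$ and the system. For small $\eta$ this decays exponentially in
$l$. \qed

\subsection{Proof of Theorem~\ref{thm:annuli}(i)}
The mass of annuli at typical centres has been studied by Pawelec,
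Urba\'nski and Zdunik \cite{PUZ} and by Buczolich and Seuret \cite{BS}.
We need a power bound that is uniform in the radius. We obtain it from
the familiar incidence argument that three points determine a circle.

For $d_0=1$, an annulus is a union of two intervals, and there is nothing
to prove. Let $d_0=2$, let $s$ be the Frostman exponent, and let $\rho$
be small compared with the injectivity radius. For small $\eps$, put
\[
  Q_\eps(y)=\sup_{r\le\rho}\mu(\ann(y,r,\eps)),\qquad
  \delta=\eps^{s/(8+4s)}.
\]
Fix points $z_1,z_2,z_3$ at mutual distances at least $\delta$. Let $E$
be the set of $y$ for which all three lie in one annulus
$\ann(y,r,\eps)$ with $r\le\rho$. Define
\[
  F(y)=\bigl(d(y,z_1)-d(y,z_3),\ d(y,z_2)-d(y,z_3)\bigr).
\]
If $y\in E$, then $|F(y)|\le4\eps$ and $\delta/3\le d(y,z_i)\le2\rho$.

Let $e_i$ be the unit vector at $y\in E$ pointing to $z_i$. The
exponential map is Lipschitz, so $|e_i-e_j|\ge c\delta$ for $i\ne j$. The
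rows of $DF(y)$ are $e_3-e_1$ and $e_3-e_2$. The area of a triangle
inscribed in the unit circle is a quarter of the product of its sides.
Hence $|\det DF(y)|\ge c\delta^3$ and $\|DF(y)^{-1}\|\le C\delta^{-3}$.
The second derivatives of $F$ are $O(1/\delta)$ on $B(y,\delta/6)$. If
$y'\in E$ and $d(y,y')\le c'\delta^4$ with $c'$ small, Taylor's formula
therefore gives $d(y,y')\le C\eps\delta^{-3}$.

Cover $X$ by $O(\delta^{-8})$ sets of diameter $c'\delta^4$. We obtain
$\mu(E)\le C\delta^{-8}(\eps\delta^{-3})^s=C\delta^s$. The triples that
are not $\delta$-separated have $\mu^3$-measure $O(\delta^s)$. By
Fubini's theorem,
\[
  \int Q_\eps^3\dd\mu\le C\delta^s=C\eps^{s^2/(8+4s)}.
\]
If $3\alpha<s^2/(8+4s)$, then $\sum_j(2^{\alpha j}Q_{2^{-j}})^3$ is
integrable, and hence finite a.e. This gives Condition TA. \qed

\subsection{Proof of Theorem~\ref{thm:annuli}(ii)}
A point on the axis of a circle is equidistant from all points of the
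circle, a configuration familiar from distance problems. After a tiny
radial perturbation, a ball centred on the axis can therefore select a
complicated subset of the circle. We choose a subset that is almost
invariant for a long time, and repeat this at infinitely many scales. The
construction takes place in a bounded part of $\R^3$, which embeds
isometrically in a large flat torus of any dimension $d_0\ge3$.

\step{1}{the system}
Let $\Omega=\{0,1\}^{\mathbb N}$, with the shift $\sigma$ and the fair
Bernoulli measure $\nu$. Put
\[
  L_0=0,\quad\ell_j=2\cdot20^{L_j},\quad L_{j+1}=L_j+\ell_j,\quad
  \rho_j=100^{-L_j},\quad\delta_j=10^{-\ell_j}.
\]
For $\omega\in\Omega$, let
$\theta_j=\sum_{i=1}^{\ell_j-1}\omega_{L_j+1+i}10^{-i}$, and let
$e_j\in\{0,1\}$ be the majority among the same $\ell_j-1$ digits. Define
\[
  v_j(\omega)=
  \begin{cases}
    (0,0,\theta_j)&\text{if }\omega_{L_j+1}=0,\\
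    (1+\delta_je_j)(\cos\theta_j,\sin\theta_j,0)
      &\text{if }\omega_{L_j+1}=1,
  \end{cases}
\]
and $\pi(\omega)=\sum_{j\ge0}\rho_jv_j(\omega)$. The terms after the
$j$-th have total length at most $2\rho_j\delta_j^2$.

If $\omega$ and $\omega'$ first differ at position $n=L_j+1+i$, where
$0\le i<\ell_j$, then $|v_j(\omega)-v_j(\omega')|\asymp10^{-i}$. Hence
\begin{equation}\label{eq:holder}
  c\,100^{-n}\le|\pi\omega-\pi\omega'|\asymp\rho_j10^{-i}\le C\,10^{-n}.
\end{equation}
Thus $\pi$ is injective and $\mu=\pi_*\nu$ is Frostman. Let
$T=\pi\sigma\pi^{-1}$ on $\pi\Omega$, and let $T$ be the identity
elsewhere. If $\|\varphi\|\le1$ and $k\le N$, then
$\varphi\circ\pi\circ\sigma^k$ is within $C10^{-(N-k)}$ of a function of
the first $N$ digits. The same holds for a product over times at most
$k$: group the factors by time, use submultiplicativity of the norm, and
sum a geometric series. Independence of the digits now gives
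\eqref{eq:pene}, with $r=1$ and $P$ constant.

\step{2}{spheres are null}
Suppose that a sphere $\Sigma\subset\R^3$ has positive measure. By
martingale convergence, there is $\omega$ such that the relative measure
of $\pi^{-1}\Sigma$ in the cylinder $[\omega_1\dots\omega_{L_j}]$ tends
to $1$. For each fixed $q$ and all large $j$, the set $\pi^{-1}\Sigma$
then meets every subcylinder of length $L_j+q$.

Translate by $-\sum_{i<j}\rho_iv_i(\omega)$ and dilate by $1/\rho_j$.
Along a subsequence, the images of $\Sigma$ converge to a plane. This
plane contains $(0,0,\theta)$ and $(\cos\theta,\sin\theta,0)$ for every
$\theta\in[0,1/9]$ with decimal digits in $\{0,1\}$, which is impossible.
Consequently $\mu(B(x,\hat r_k(x)))=M_k$ on $\supp\mu$, for any sequence
$(M_k)$.

\step{3}{failure of the weak law}
Let $M_k=\frac342^{-L}$ for $4^{L-1}<k\le4^L$, $L\ge0$. Take $L=L_j$ with
$j$ large, let $I=(4^{L-1},4^L]$, and put
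\[
  \Delta=\sum_{k\in I}M_k=\tfrac9{16}2^L\ge\tfrac12b_{4^L}.
\]
Let $x=\pi\omega$ with $\omega_{L+1}=0$. By \eqref{eq:holder}, points
coded outside $[\omega_1\dots\omega_L]$ are at distance more than
$3\rho_j$ from $x$. Points coded in $[\omega_1\dots\omega_L0]$ are at
distance at most $\rho_j/2$. For $\omega'\in[\omega_1\dots\omega_L1]$,
\[
  |x-\pi\omega'|=\rho_j\Bigl(
  \sqrt{(1+\delta_je_j(\omega'))^2+\theta_j(\omega)^2}
  +O(\delta_j^2)\Bigr).
\]
Some ball around $x$ therefore has preimage exactly
\[
  [\omega_1\dots\omega_L0]\cup
  \bigl([\omega_1\dots\omega_L1]\cap\{e_j=0\}\bigr).
\]
This set has measure $\frac342^{-L}$, so it contains
$\pi^{-1}B(x,\hat r_k(x))$ for all $k\in I$.

A shift by at most $4^L$ changes the digit sum defining $e_j$ by at most
$4^L=o(\sqrt{\ell_j})$. By the de Moivre--Laplace theorem, the event
\[
  \{\omega_{L+1}=0\text{ and }e_j(\sigma^k\omega)=1
  \text{ for all }k\in I\}
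\]
has probability tending to $1/4$. On this event,
\[
  S_{4^L}-S_{4^{L-1}}\le
  \#\{k\in I:\sigma^k\omega\in[\omega_1\dots\omega_{L+1}]\}.
\]
Given the first $L+1$ digits, the right-hand side is a sum of
$L$-dependent indicators. It has mean $2\Delta/3$ and variance at most
$(2L+1)\Delta$. By Chebyshev's inequality,
$S_{4^L}-S_{4^{L-1}}\le0.7\Delta$ with probability at least $1/4-o(1)$.
Since $\Delta\ge b_{4^L}/2$, the ratio $S_n/b_n$ cannot tend to $1$ in
measure.

Finally, suppose that $(S_n-b_n)/\lambda_n\to N(0,1)$ for some
$\lambda_n>0$. Since $S_n\ge0$, this forces $\lambda_n=o(b_n)$. Then
$S_n/b_n\to1$ in measure, a contradiction. \qed

\end{document}
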